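\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{Co}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Conj}{Conjecture}
\numberwithin{equation}{section}

\title{Conformal vectors and self-extensions of quasi-lisse vertex algebras}
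\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a simple quasi-lisse vertex algebra with M\"obius symmetry has a conformal vector. This happens exactly when the vacuum module has no extensions, in any cohomological degree, with its nontrivial grading shifts. For a self-dual algebra it is enough to test one $\Ext^2$ group.

This proves, for quasi-lisse algebras, an algebraic form of the prediction of Costello, Dimofte and Gaiotto that a boundary chiral algebra has a stress tensor when its bulk is topological. No semisimplicity or unitarity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\bigoplus_{n\geq 0}V_n$ be a graded vertex algebra over $\C$ of \emph{CFT type}, that is, $V_0=\C\vac$ and $\dim V_n<\infty$ for all $n$. Write $T$ for the translation operator and $H$ for the grading operator. The algebra $V$ is \emph{conformal} if there is $\omega\in V_2$ whose modes satisfy the Virasoro relations, with
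$$\omega_{(0)}=T,\qquad \omega_{(1)}=H.$$
It is \emph{M\"obius} if it is equipped with an operator $L_1$ of degree $-1$ such that
\begin{equation}\label{eq:mobius}
[L_1,T]=2H,\qquad [L_1,Y(a,z)]=Y\big((L_1+2zH+z^2T)a,z\big).
\end{equation}
A conformal vector is a Noether current for these global symmetries. It need not exist: affine vertex algebras at the critical level are M\"obius and not conformal. We ask which M\"obius vertex algebras are conformal.

An answer is predicted by three-dimensional field theory. Costello, Dimofte and Gaiotto \cite[\S 1.1, \S 2.3.2]{CDG} argue that the vertex algebra on the boundary of a holomorphic-topological theory has a stress tensor if the algebra of bulk operators is topological, meaning that translations act trivially on it. They also propose that, for a sufficiently rich boundary condition, the bulk algebra is the self-Ext algebra of the boundary vacuum module; see also \cite{CCG} and \cite[\S 6]{Ze}. Together these statements make a prediction about vertex algebras alone.

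To formulate it, let $\cO$ be the abelian category of $\Z$-graded $V$-modules whose grading is bounded below, with degree-preserving homomorphisms. Let $M\sh{k}$ be the shift of $M$ given by $M\sh{k}_n=M_{n+k}$. All Ext groups are Yoneda Ext groups in $\cO$, and we say that the classes in $\Ext^i(V,V\sh{k})$ have \emph{spin} $k$. Translation raises the spin by one, and by \eqref{eq:mobius} the spin operator is a commutator with translation. So we take ``topological'' to mean ``concentrated in spin zero'', and we read the prediction as follows.

\begin{Conj}
A simple M\"obius vertex algebra is conformal if and only if its self-Ext algebra is concentrated in spin zero.
\end{Conj}

Recall that $R_V=V/V_{(-2)}V$ is a Poisson algebra. The algebra $V$ is \emph{lisse} if $\dim R_V<\infty$. It is \emph{quasi-lisse} \cite{AK} if it is finitely strongly generated and $\operatorname{Spec}R_V$ has finitely many symplectic leaves. Neither notion involves a conformal vector.

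\subsection{Results}
We prove the conjecture for quasi-lisse algebras, and we locate the obstruction.

\begin{theorem}\label{thm:main}
Let $V$ be a simple quasi-lisse M\"obius vertex algebra of CFT type. The following are equivalent:
\begin{enumerate}[{\rm (A)}]
\item\label{A} $V$ is conformal;
\item\label{B} $\Ext^i(V,V\sh{k})=0$ for all $i\geq 0$ and all $k\neq 0$;
\item\label{C} $\Ext^2(V,V\sh{1})=0$ and $\Ext^1(V,V\sh{2})=0$.
\end{enumerate}
If $V$ is isomorphic to its contragredient module, they are also equivalent to
\begin{enumerate}[{\rm (A)},start=4]
\item\label{D} $\Ext^2(V,V\sh{1})=0$.
\end{enumerate}
When these conditions hold, the conformal vector can be chosen with $\omega_{(2)}=L_1$.
\end{theorem}

Nothing is assumed about extensions of spin zero, so the theorem applies to logarithmic algebras. Part of it holds without M\"obius symmetry.

\begin{theorem}\label{thm:graded}
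Let $V$ be a simple quasi-lisse vertex algebra of CFT type with $\Ext^1(V,V\sh{2})=0$.
\begin{enumerate}[{\rm (i)}]
\item If $\Ext^2(V,V\sh{1})=0$, then $T=\omega_{(0)}$ for some $\omega\in V_2$.
\item If $\Ext^2(V,V)=0$, then $V$ is conformal.
\end{enumerate}
\end{theorem}

One consequence is a Noether theorem: if the Hamiltonian can be expressed through the modes of $V$ at all, then it is a mode of a single local field (Corollary~\ref{co:noether}). In Section~\ref{sec:examples} we show that the obstruction in \ref{D} can be nonzero, even for a lisse algebra.

The proof has two parts. In Section~\ref{sec:criterion} we extract $\omega$ from a module that describes, to first order, the theory on a cone of angle close to $2\pi$. In Section~\ref{sec:torus} we show that this module exists for every simple quasi-lisse algebra. To construct it we apply to the torus one-point functions a derivation that multiplies each modular form by its weight. This derivation is not $q$-adically continuous and may create poles in $q$. The quasi-lisse condition bounds the order of these poles, and that bound is all the construction needs.

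\subsection{History, motivation and outlook}
Conformal vectors are usually found by explicit formulas, such as the Sugawara construction. Moriwaki \cite{Mo} studied the set of conformal vectors of an algebra that already has one. For internal symmetries, Han \cite{Han} proved that every derivation of a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type is inner; there too a conformal vector is given. In algebraic quantum field theory, Carpi \cite{Ca} recovered the stress tensor from local implementations of translations in a class of models. The link between stress tensors and topological invariance of the bulk is discussed further in \cite[\S 5.6]{DNP}. We know of no earlier proof of a necessary and sufficient condition for the existence of a conformal vector.

Several of our tools are adapted from earlier work. The trace formula is Zhu's \cite{Zhu}, and its combination with the finiteness theorem of Etingof and Schedler \cite{ES} is due to Arakawa and Kawasetsu \cite{AK}. The construction of a module inside a dual space follows Li's regular representations \cite{Li02} and his modules in exponential coordinates \cite{Li11}. Our modules with an error term are first-order variants of logarithmic twisted modules \cite{Hu,Ba,Iw}. Lemma~\ref{lem:ext2} is the argument behind Grothendieck's blended extensions \cite[\S 9.3]{Gr}. The passage from derivations to $\Ext^2$ and $\Ext^1$ is modelled on the long exact sequence relating basic and reduced cohomology \cite{BKV}; see also \cite{DHK}.

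We treat only purely even, integer-graded algebras. We do not prove the conjecture beyond the finiteness condition \eqref{eq:F} below, and we make no claim about the bulk operators of any particular field theory.

\section{Sufficient conditions for a conformal vector}\label{sec:criterion}

\subsection{Assumptions}
Throughout, $V$ is of CFT type and simple, in the sense that its only graded ideals are $0$ and $V$. Then $V$ is a simple object of $\cO$. Indeed, a proper graded submodule $I$ lies in $\bigoplus_{n>0}V_n$, so the ideal $\sum_n T^nI$ is proper. We write $\Delta_a$ for the weight of a homogeneous $a\in V$.

We give all coordinate variables degree $-1$, so that $Y(a,z)$ has degree $\Delta_a$. We use the module axioms in the following standard form (cf.~\cite{LL}). The fields $Y_M(a,z)\in\Hom(M,M\lau{z})$ have degree $\Delta_a$, $Y_M(\vac,z)$ is the identity, and for all $a,b\in V$ and $N\gg0$,
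\begin{gather}
(z-w)^N[Y_M(a,z),Y_M(b,w)]=0,\label{eq:loc}\\
\big((z-w)^NY_M(a,z)Y_M(b,w)\big)\big|_{z=w+x}=x^N\,Y_M(Y(a,x)b,w).\label{eq:ass}
\end{gather}
Powers of $w+x$ are expanded in nonnegative powers of $x$.

\begin{Lem}[cf.~\cite{Li94}]\label{lem:vac}
Let $M\in\cO$ and $v\in M_0$. Suppose that $Y_M(a,z)v\in M[[z]]$ for all $a$ in a generating set of $V$. Then $a\mapsto a_{(-1)}v$ is a homomorphism $V\to M$.
\end{Lem}

\begin{proof}
If $Y_M(a,z)v$ and $Y_M(b,w)v$ are regular, then \eqref{eq:loc} gives
$$(z-w)^NY_M(a,z)Y_M(b,w)v\in M[[z,w]].$$
By \eqref{eq:ass}, $Y_M(Y(a,x)b,w)v$ is regular in $w$. So the hypothesis holds for all elements of $V$. Setting $w=0$ in \eqref{eq:ass} gives $Y_M(a,x)b_{(-1)}v=(Y(a,x)b)_{(-1)}v$.
\end{proof}

\begin{Lem}\label{lem:vir}
Let $\omega\in V_2$ satisfy $\omega_{(0)}=T$.
\begin{enumerate}[{\rm (i)}]
\item If $\omega_{(1)}=H$, then $\omega$ is a conformal vector.
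\item If $V$ is M\"obius, then $\tilde\omega=\omega-\frac12TL_1\omega$ is a conformal vector and $\tilde\omega_{(2)}=L_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $\omega_{(0)}\omega=T\omega$, $\omega_{(1)}\omega=2\omega$, $\omega_{(3)}\omega\in\C\vac$ and $\omega_{(n)}\omega=0$ for $n>3$. Skew-symmetry gives $2\omega_{(2)}\omega=T\omega_{(3)}\omega=0$. These are the Virasoro relations.

(ii) The residue of \eqref{eq:mobius} for $a=\omega$ is $2H=(L_1\omega)_{(0)}+2\omega_{(1)}$. Hence $\tilde\omega_{(0)}=T$ and $\tilde\omega_{(1)}=H$, and (i) applies. Moreover $L_1\tilde\omega=-\frac12TL_1^2\omega=0$, because $L_1^2\omega\in\C\vac$. The coefficient of $z^{-2}$ in \eqref{eq:mobius} for $a=\tilde\omega$ now reads $[L_1,H]=\tilde\omega_{(2)}$, and $[L_1,H]=L_1$.
\end{proof}

\subsection{Modules with an error term}
An \emph{error term of degree $d$} is a bilinear map $\kappa\colon V\times V\to V[w^{\pm1}]\lau{x}$ such that $\kappa(a,b)$ has degree $\Delta_a+\Delta_b+d$.

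A \emph{$\kappa$-module} is a $\Z$-graded space $X$, bounded below, with fields $Y_X(a,z)$ and an operator $\eps$ of degree $-d$. We require that $\eps^2=0$ and that $\eps$ commute with the fields. We also require the module axioms, with \eqref{eq:ass} replaced by
\begin{equation}\label{eq:kass}
\big((z-w)^NY_X(a,z)Y_X(b,w)\big)\big|_{z=w+x}
=x^N\,Y_X(Y(a,x)b,w)+x^N\eps\,Y_X(\kappa(a,b),w).
\end{equation}
Then $\eps X$, $\ker\eps$ and $X/\eps X$ are objects of $\cO$. We say that $X$ \emph{realizes} $\kappa$ if $\eps X\cong V\sh{d}$.

The smallest possible realization is $X=V\oplus\eps V$, with $Y_X=Y+\eps\phi$. In this case we call $\phi$ a \emph{primitive} of $\kappa$. Explicitly, $\phi(a,z)$ is a field on $V$ of degree $\Delta_a+d$, linear in $a$, with $\phi(\vac,z)=0$ and, for $N\gg0$,
\begin{gather}
(z-w)^N\big([\phi(a,z),Y(b,w)]+[Y(a,z),\phi(b,w)]\big)=0,\label{eq:p1}\\
\begin{split}
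\Big((z-w)^N\big(\phi(a,z)Y(b,w)+Y(a,z)\phi(b,w)\big)\Big)\Big|_{z=w+x}\qquad&\\
=x^N\big(\phi(Y(a,x)b,w)+Y(\kappa(a,b),w)\big).&
\end{split}\label{eq:p2}
\end{gather}
These conditions are linear in $(\phi,\kappa)$. A primitive of $0$ is called a \emph{cocycle}. The group $\Ext^1(V,V\sh{d})$ is the space of cocycles of degree $d$ modulo the \emph{coboundaries} $[S,Y(a,z)]$, where $S\in\End V$ has degree $d$.

\begin{Lem}\label{lem:ext2}
If an error term $\kappa$ of degree $d$ is realized and $\Ext^2(V,V\sh{d})=0$, then $\kappa$ has a primitive.
\end{Lem}

\begin{proof}
Let $X$ realize $\kappa$. Put $J=\eps X$ and $K=\ker\eps$, so that $J\subset K$ and $X/K\cong V$. Write $\eps=\iota\pi$, where $\pi\colon X\to V$ is the projection and $\iota\colon V\to J$ is bijective. Both maps intertwine the fields, and $\pi\iota=0$.

The exact sequence $0\to K/J\to X/J\to V\to0$ in $\cO$ gives an exact sequence
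$$\Ext^1(X/J,J)\longrightarrow\Ext^1(K/J,J)\longrightarrow\Ext^2(V,J)=0.$$
So there is an extension $\tilde X\in\cO$ of $X/J$ by $J$ whose restriction over $K/J$ is $K$. Identify $\tilde X$ with $X$ by a graded linear bijection that is the identity on $K$ and induces the identity on $X/J$. Then $Y_X-Y_{\tilde X}$ vanishes on $K$ and takes values in $J$. It is therefore of the form $\iota\phi\pi$.

Substitute $Y_X=Y_{\tilde X}+\iota\phi\pi$ in \eqref{eq:loc} and \eqref{eq:kass}, and subtract the module axioms for $\tilde X$. The terms quadratic in $\phi$ vanish, since $\pi\iota=0$. What remains is \eqref{eq:p1} and \eqref{eq:p2}.
\end{proof}

For a family of fields $\phi$ on $V$, put
$$\phi'(a,z)=\partial_z\phi(a,z)-[T,\phi(a,z)].$$

\begin{Lem}\label{lem:translate}
Let $\kappa$ be an error term of degree $d$.
\begin{enumerate}[{\rm (i)}]
\item If $\phi$ is a primitive of $\kappa$, then $\phi'$ is a primitive of $\partial_w\kappa$.
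\item If $\kappa$ is realized, then so is $\partial_w\kappa$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The derivation $\partial_z+\partial_w-\operatorname{ad}T$ kills $z-w$, $Y(a,z)$ and $Y(b,w)$. After the substitution $z=w+x$ it becomes $\partial_w-\operatorname{ad}T$. Apply it to \eqref{eq:p1} and \eqref{eq:p2}.

(ii) Let $X$ realize $\kappa$, and put $J=\eps X$. Let $X[s]=X\otimes\C[s]/(s^2)$, with $\deg s=-1$ and with the fields
$$\mathbf Y(a,z)=Y_X(a,z)+s\,\partial_zY_X(a,z).$$
Replacing $(z,w)$ by $(z+s,w+s)$ in the axioms, we see that these fields are local. They satisfy \eqref{eq:kass} with last term
\begin{equation}\label{eq:shifted}
x^N\big(\eps\,\mathbf Y(\kappa(a,b),w)+s\eps\,\mathbf Y(\partial_w\kappa(a,b),w)\big).
\end{equation}
The operator $T$ acts on $J\cong V\sh{d}$, and $\mathbf Y(a,z)(1+sT)=(1+sT)Y_X(a,z)$ on $J$. So $J_1=(1+sT)J$ is stable under $\mathbf Y$, and $\eps X[s]=J_1\oplus sJ$. Put
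$$X_1=\{v\in X[s]\colon \eps v\in J_1\}/J_1 .$$
The fields $\mathbf Y$ and the operator $\eps_1=s\eps$ act on $X_1$. The first summand of \eqref{eq:shifted} acts as zero there. Finally $\eps_1X_1\cong sJ_1=sJ\cong V\sh{d+1}$. Thus $(X_1,\eps_1)$ realizes $\partial_w\kappa$.
\end{proof}

\subsection{Main criterion}
Let $D(z)$ be either $E(z)=H+zT$ or the constant $T$. In both cases
\begin{equation}\label{eq:der}
D(w)\,Y(a,x)b=Y(D(w+x)a,x)b+Y(a,x)D(w)b .
\end{equation}
Define
$$\kappa_D(a,b)=\log(1+x/w)\,Y(D(w+x)a,x)b,\qquad \psi_D(a,z)=z^{-1}Y(D(z)a,z).$$
The error terms $\kappa_E$ and $\kappa_T$ have degrees $0$ and $1$. By \eqref{eq:der}, $\psi_D$ is a primitive of
$$\rho_D(a,b)=\big((w+x)^{-1}-w^{-1}\big)\,Y(D(w+x)a,x)b .$$
Differentiation gives
\begin{equation}\label{eq:dk}
\partial_w\kappa_E=\kappa_T+\rho_E,\qquad \partial_w\kappa_T=\rho_T .
\end{equation}

\begin{criterion}\label{crit}
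Assume that $\kappa_E$ is realized.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $\Ext^2(V,V\sh{1})=0$, and that every class in $\Ext^1(V,V\sh{2})$ is represented by $\eta'$ for some cocycle $\eta$ of degree $1$. Then $T=\omega_{(0)}$ for some $\omega\in V_2$.
\item Suppose that $\Ext^2(V,V)=0$ and $\Ext^1(V,V\sh{2})=0$. Then $V$ is conformal.
\end{enumerate}
\end{criterion}

\begin{proof}
For a family of fields $\phi$, put $P_\phi(a,z)=e^{-zT}\phi(a,z)\vac\in V\lau{z}$. Since $T\vac=0$,
$$P_{\phi'}=\partial_zP_\phi,\qquad P_{\psi_D}(a,z)=z^{-1}D(z)a .$$
Let $\chi(a,z)=[S,Y(a,z)]$ be a coboundary of degree $2$, and put $\omega=-S\vac\in V_2$. By skew-symmetry, $P_\chi(a,z)=e^{-zT}Se^{zT}a+Y(\omega,-z)a$. The first summand is regular in $z$, so
\begin{equation}\label{eq:polar}
[z^{-1}]\,P_\chi(a,z)=-\omega_{(0)}a,\qquad [z^{-2}]\,P_\chi(a,z)=\omega_{(1)}a .
\end{equation}

(i) By Lemmas~\ref{lem:translate}(ii) and~\ref{lem:ext2}, $\partial_w\kappa_E$ has a primitive. Subtracting $\psi_E$ gives a primitive $\phi_1$ of $\kappa_T$, by \eqref{eq:dk}. By Lemma~\ref{lem:translate}(i) and \eqref{eq:dk},
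$$\chi=\phi_1'-\psi_T$$
is a cocycle of degree $2$. Adding a cocycle $\eta$ of degree $1$ to $\phi_1$ adds $\eta'$ to $\chi$. So we may assume that $\chi$ is a coboundary. Now $P_\chi=\partial_zP_{\phi_1}-z^{-1}Ta$ has residue $-Ta$, and \eqref{eq:polar} gives $\omega_{(0)}=T$.

(ii) By Lemma~\ref{lem:ext2}, $\kappa_E$ has a primitive $\phi_0$. Then $\phi_1=\phi_0'-\psi_E$ is a primitive of $\kappa_T$. The cocycle $\chi=\phi_1'-\psi_T$ is a coboundary by hypothesis, and
$$P_\chi(a,z)=\partial_z^2P_{\phi_0}(a,z)+z^{-2}Ha-z^{-1}Ta .$$
The second derivative of a Laurent series has no terms in $z^{-1}$ or $z^{-2}$. So \eqref{eq:polar} gives $\omega_{(0)}=T$ and $\omega_{(1)}=H$, and Lemma~\ref{lem:vir}(i) applies.
\end{proof}

\section{Twisted modules for quasi-lisse vertex algebras}\label{sec:torus}

In this section we assume that
\begin{equation}\label{eq:F}
\dim V/\big(V_{(-2)}V+V_{(0)}V\big)<\infty .
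\end{equation}
This quotient is $R_V/\{R_V,R_V\}$. By \cite{ES}, a finitely generated Poisson algebra $R$ whose spectrum has finitely many symplectic leaves has $\dim R/\{R,R\}<\infty$. So \eqref{eq:F} holds if $V$ is quasi-lisse.

\begin{Pro}\label{pro:real}
If $V$ is simple of CFT type and satisfies \eqref{eq:F}, then $\kappa_E$ is realized.
\end{Pro}

The proof occupies the rest of the section.

\subsection{One-point functions}
Following \cite{Zhu}, put
$$Y[a,z]=Y(e^{zH}a,e^z-1)=\sum_m a[m]z^{-m-1}.$$
These fields define a vertex algebra structure on $V$, with translation operator $H+T$. No conformal vector is needed for this. The vacuum axioms are clear, and locality holds because $(e^z-e^w)/(z-w)$ is a unit of $\C[[z,w]]$. For translation covariance,
$$[H+T,Y[a,z]]=Y\big((H+e^zT)e^{zH}a,e^z-1\big)=\partial_zY[a,z].$$
For homogeneous $a,b$, the vector $a[m]b$ equals $a_{(m)}b$ plus terms of lower weight.

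Write $a_n=a_{(n+\Delta_a-1)}$, extend this notation linearly in $a$, and put
$$Z(a)=\Tr_V a_0\,q^H\in\C[[q]].$$
Since $((H+T)a)_0=0$, we have $Z((H+T)a)=0$.

Let $E_k$ be the normalized Eisenstein series, and let $R=\C[E_4,E_6]\subset\C[[q]]$. With $u=e^z$, put
\begin{equation}\label{eq:Psi}
\Psi(z)=\frac{u}{(u-1)^2}+\sum_{n,j\geq1}j\,(u^j+u^{-j})\,q^{nj}
=z^{-2}+\sum_{k\geq2,\ k\text{ even}}g_k\,z^{k-2}.
\end{equation}
Here $g_k=-(k-1)B_kE_k/k!$, where $B_k$ is the Bernoulli number. For $k\geq4$, the series $g_k$ lies in $R$ and is homogeneous of weight $k$. Put $\wp=\Psi-g_2$. Let $\cS\subset\C[[q]]$ be the $R$-module generated by all the $Z(a)$.

\begin{Lem}\label{lem:zhu}
For $a,b\in V$ we have $Z(a[0]b)=0$, and there is $\alpha\in\cS$ such that
\begin{equation}\label{eq:zhu}
Z(Y[a,z]b)=\alpha+\sum_{m\geq1}\frac{Z(a[m]b)}{m!}\,(-\partial_z)^{m-1}\wp(z).
\end{equation}
The $R$-module $\cS$ is finitely generated.
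\end{Lem}

\begin{proof}
We recall Zhu's argument, to make clear that it uses no conformal vector. The commutator formula reads
$$[a_n,b_{-n}]=\sum_{m\geq0}\frac{n^m}{m!}\,(a[m]b)_0 .$$
Cyclicity of the trace gives $(1-q^n)\Tr a_nb_{-n}q^H=\Tr[a_n,b_{-n}]q^H$. The case $n=0$ shows that $Z(a[0]b)=0$. The other cases give
$$\sum_{n\in\Z}u^{-n}\Tr a_nb_{-n}q^H=\Tr a_0b_0q^H+\sum_{m\geq1}\frac{Z(a[m]b)}{m!}\sum_{n\neq0}\frac{n^mu^{-n}}{1-q^n}.$$
Each coefficient of $q$ on the left is the expansion in $u^{-1}$ of a rational function. By \eqref{eq:ass}, substituting $u=e^z$ in these functions gives $Z(Y[a,z]b)$. The inner sum on the right is the expansion of $(-u\partial_u)^{m-1}\Psi$. This proves \eqref{eq:zhu} with some $\alpha\in\C[[q]]$. The Laurent coefficients of $\wp$ lie in $R$, so comparing constant terms in $z$ gives $\alpha\in\cS$.

The coefficient of $z$ in \eqref{eq:zhu} shows that $Z(a[-2]b)$ is an $R$-linear combination of the $Z(a[m]b)$ with $m\geq1$. Hence, if $v=a_{(-2)}b$ or $v=a_{(0)}b$ has weight $n$, then $Z(v)\in\sum_{j<n}R\,Z(V_j)$. By \eqref{eq:F}, such vectors span $V_n$ for all large $n$. Induction on $n$ completes the proof.
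\end{proof}

\subsection{A deformed functional}
Let $\Bbbk=\C[\eps]/(\eps^2)$ and $W=V\otimes\Bbbk$. The fields
$$Y_W(a,z)=Y[a,(1+\eps)z]=Y[a,z]+\eps z\,Y[(H+T)a,z]$$
make $W$ a vertex algebra over $\Bbbk$, with translation operator $\partial=(1+\eps)(H+T)$.

Let $\cR_n$ be the space of rational functions of $u$ whose poles lie in $\{0,1,\infty\}$ and have order at most $n$ at $0$ and at $\infty$. We view $\cR_n\otimes\Bbbk$ as a subspace of $\Bbbk\lau{z}$ through $u=e^z$. Let $\lambda_0\colon V\to V_0=\C$ be the projection.

\begin{Lem}\label{lem:lambda}
There are an integer $n_0\geq0$ and a $\Bbbk$-linear map $\lambda\colon W\to\Bbbk$ such that $\lambda\equiv\lambda_0\pmod\eps$, $\lambda\circ\partial=0$, and
$$\lambda(Y_W(a,z)b)\in\cR_{n_0}\otimes\Bbbk\qquad\text{for all }a,b\in W.$$
\end{Lem}

\begin{proof}
Let $s_1,\dots,s_r$ generate $\cS$ over $R$, and let $F=\C(E_4,E_6,s_1,\dots,s_r)\subset\C\lau{q}$. The series $E_4$ and $E_6$ are algebraically independent. So $\C(E_4,E_6)$ has a $\C$-derivation $\delta$ with $\delta E_4=4E_4$ and $\delta E_6=6E_6$. As the characteristic is zero, $\delta$ extends to a derivation of $F$. We fix any extension.

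Choose $n_0\geq0$ with $\delta s_i\in q^{-n_0}\C[[q]]$ for all $i$. Since $\delta R\subset R$, the Leibniz rule gives
$$\delta\cS\subset q^{-n_0}\C[[q]].$$
The map $\sigma=1-\eps\delta\colon F\to F\otimes\Bbbk$ is a ring homomorphism, and $\sigma(g_k)=(1-\eps)^kg_k$ for $k\geq4$. Applied coefficientwise in $z$, it therefore sends $\wp(z)$ to $(1-\eps)^2\wp((1-\eps)z)$.

Extend $\sigma Z$ to $W$ by $\Bbbk$-linearity. Apply $\sigma$ to \eqref{eq:zhu}, and then replace $z$ by $(1+\eps)z$. We obtain a finite sum
$$\sigma Z(Y_W(a,z)b)=\gamma+\sum_{m\geq0}\gamma_m\,\partial_z^m\wp(z),\qquad \gamma,\gamma_m\in q^{-n_0}\Bbbk[[q]].$$
By \eqref{eq:Psi}, the coefficient of $q^n$ in $\partial_z^m\wp$ lies in $\cR_n$. So the coefficient of $q^0$ in this sum lies in $\cR_{n_0}\otimes\Bbbk$.

Define $\lambda(a)$ to be the coefficient of $q^0$ in $\sigma Z(a)$. Then $\lambda\circ\partial=0$, since $Z\circ(H+T)=0$. Modulo $\eps$, $\lambda(a)$ is $\Tr_{V_0}a_0=\lambda_0(a)$.
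\end{proof}

\subsection{The module generated by the functional}
Let $\cD$ be the space of $f\in\Hom_\Bbbk(W,\Bbbk)$ with the following property: for every $a\in W$ there is $n=n(f,a)$ such that $f(Y_W(a,z)b)\in\cR_n\otimes\Bbbk$ for all $b\in W$. For $f\in\cD$, define
$$\cY(a,u)f=\sum_{j\in\Z}(a_jf)\,u^{-j}$$
by letting $(\cY(a,u)f)(b)$ be the Laurent expansion of this rational function at $u=0$. Thus $a_jf=0$ for $j>n(f,a)$, and $\cY(\vac,u)$ is the identity.

\begin{Lem}\label{lem:reg}
The operators $a_j$ preserve $\cD$. For $a,b\in W$ and $m\gg0$, we have
\begin{gather}
(u_1-u_2)^m[\cY(a,u_1),\cY(b,u_2)]=0,\label{eq:cloc}\\
\big((u_1-u_2)^m\cY(a,u_1)\cY(b,u_2)\big)\big|_{u_1=u_2e^z}=u_2^m(e^z-1)^m\,\cY(Y_W(a,z)b,u_2).\label{eq:cass}
\end{gather}
\end{Lem}

\begin{proof}
Fix $f\in\cD$ and $n\geq n(f,a),n(f,b)$. Let $m$ be a locality order for $a$ and $b$ in $W$. Given $c\in W$, choose $r$ such that $z^rY_W(a,z)c$ and $z^rY_W(b,z)c$ are regular. With $u_i=e^{z_i}$, put
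$$G=(u_1-u_2)^m(u_1-1)^r(u_2-1)^r\,f\big(Y_W(a,z_1)Y_W(b,z_2)c\big).$$
By locality, $G$ is unchanged if the two fields are interchanged, and $G\in\Bbbk[[z_1,z_2]]$.

Each coefficient of $G$ with respect to $z_2$ is a rational function of $u_1$. It is regular away from $0$ and $\infty$, and its poles there have orders at most $n$ and $n+m+r$. So it lies in $U\otimes\Bbbk$, where $U$ is spanned by the $u^i$ with $-n\leq i\leq n+m+r$. The same holds with the variables interchanged. As $U$ is finite-dimensional, $G\in U\otimes U\otimes\Bbbk$. Hence $f(Y_W(a,z_1)Y_W(b,z_2)c)$ is the expansion in $\Bbbk\lau{z_1}\lau{z_2}$ of the rational function
$$\Gamma(u_1,u_2)=\frac{G(u_1,u_2)}{(u_1-u_2)^m(u_1-1)^r(u_2-1)^r}.$$

By definition, $(\cY(a,u_1)f)(Y_W(b,z_2)c)$ is obtained by expanding $\Gamma$ first at $u_2=1$ and then at $u_1=0$. The factors $u_1-u_2$ and $u_1-1$ do not vanish at $(u_1,u_2)=(0,1)$, so the order of these two expansions is immaterial. Therefore $(a_jf)(Y_W(b,z_2)c)$ is the coefficient of $u_1^{-j}$ in the expansion of $\Gamma$ at $u_1=0$. For $j\leq n$, this is a rational function of $u_2$ with poles in $\{0,1,\infty\}$. Their orders are at most $2n+m-j$ at $0$ and at most $n$ at $\infty$. These bounds do not depend on $c$, so $a_jf\in\cD$.

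It follows that $(\cY(b,u_2)\cY(a,u_1)f)(c)$ is the expansion of $\Gamma$ in $\Bbbk\lau{u_2}\lau{u_1}$. By symmetry, $(\cY(a,u_1)\cY(b,u_2)f)(c)$ is its expansion in $\Bbbk\lau{u_1}\lau{u_2}$. This proves \eqref{eq:cloc}.

Finally, substitute $u_1=u_2e^z$ in $(u_1-u_2)^m\Gamma$. The result is a power series in $z$ whose coefficients are rational functions of $u_2$. By \eqref{eq:ass} for $W$, setting $u_2=e^{z_2}$ in them gives
$$u_2^m(e^z-1)^m\,f\big(Y_W(Y_W(a,z)b,z_2)c\big).$$
Expanding the same rational functions at $u_2=0$ gives \eqref{eq:cass}.
\end{proof}

By Lemma~\ref{lem:lambda}, $\lambda\in\cD$. Let $X\subset\cD$ be the $\Bbbk$-span of the vectors $a_j\lambda$, for $a\in W$ and $j\in\Z$.

\begin{Lem}\label{lem:X}
The space $X$ is stable under all the $a_j$. It has a $\Z$-grading, bounded below, in which $\lambda$ has degree $0$ and $a_j$ has degree $-j$.
\end{Lem}

\begin{proof}
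By \eqref{eq:cloc}, the series $\Phi=(u_1-u_2)^m\cY(a,u_1)\cY(b,u_2)\lambda$ lies in $\cD[[u_1,u_2]][u_1^{-1},u_2^{-1}]$. By \eqref{eq:cass}, its image under $u_1=u_2e^z$ has coefficients in $X$. Each homogeneous component of $\Phi$ is a Laurent polynomial, and the substitution is injective on Laurent polynomials with coefficients in $\cD/X$. So $\Phi\equiv0$ modulo $X$. Multiplication by $u_1-u_2$ is injective on $(\cD/X)\lau{u_1}\lau{u_2}$. Hence $a_ib_j\lambda\in X$ for all $i,j$.

Put $Lf=-f\circ\partial$. Translation covariance in $W$ gives
$$(Lf)(Y_W(a,z)b)=-f(Y_W(a,z)\partial b)-\partial_zf(Y_W(a,z)b).$$
So $L$ preserves $\cD$, and $[L,a_j]=-ja_j$. Since $L\lambda=0$, the eigenvalues of $L$ grade $X$. Since $a_j\lambda=0$ for $j>n_0$ and all $a$, all degrees are at least $-n_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:real}]
For $a\in V$, put $Y_X(a,u)=\cY(u^{-H}a,u)$. These fields have the required degrees, and they are local by \eqref{eq:cloc}.

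In \eqref{eq:cass}, take $u_2=w$ and $z=\ell:=\log(1+x/w)$, so that $u_1=w+x$. Then the left side of \eqref{eq:kass} equals
$$x^N\,Y_X\Big(w^H\,Y_W\big((w+x)^{-H}a,\ell\big)\,w^{-H}b,\;w\Big),$$
where $Y_X$ is extended $\Bbbk$-linearly. We have
\begin{gather*}
w^H\,Y[(w+x)^{-H}a,\ell]\,w^{-H}=w^H\,Y(w^{-H}a,x/w)\,w^{-H}=Y(a,x),\\
(H+T)(w+x)^{-H}=(w+x)^{-H}E(w+x).
\end{gather*}
By the definition of $Y_W$, it follows that
$$w^H\,Y_W\big((w+x)^{-H}a,\ell\big)\,w^{-H}b=Y(a,x)b+\eps\,\kappa_E(a,b).$$
So $X$ is a $\kappa_E$-module.

The module $\eps X$ is generated by the nonzero vector $v=\eps\lambda=\eps\lambda_0$, of degree $0$. For homogeneous $a,b\in V$, the series $\lambda_0(Y[a,z]b)$ is a constant multiple of $u^{\Delta_a}(u-1)^{-\Delta_a-\Delta_b}$. Hence $Y_X(a,u)v$ is regular at $u=0$. By Lemma~\ref{lem:vac}, $\eps X$ is a nonzero quotient of $V$. Since $V$ is simple, $\eps X\cong V$.
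\end{proof}

Theorem~\ref{thm:graded} follows from Proposition~\ref{pro:real} and Criterion~\ref{crit}.

\section{M\"obius vertex algebras}\label{sec:mobius}

\subsection{The self-dual case}
Let $V$ be M\"obius. Let $M\in\cO$ have finite-dimensional graded pieces. Its contragredient $M^\vee$ is the graded dual of $M$, on which $a\in V$ acts by the transpose of
$$Y_M\big(e^{zL_1}(-z^{-2})^Ha,z^{-1}\big).$$
This is a module by \cite[Theorem 5.2.1]{FHL}. The proof there of the Jacobi identity uses the operators $T,H,L_1$ only on $V$, so it applies here. The functor $M\mapsto M^\vee$ is exact and involutive, and $M\sh{k}^\vee=M^\vee\sh{k}$. For simple $V$, one has $V\cong V^\vee$ if and only if $L_1V_1=0$ \cite{Li94,Ro}.

\begin{Lem}\label{lem:sl2}
Suppose that $V$ is finitely generated and $V\cong V^\vee$. Then $\eta\mapsto\eta'$ induces a surjection $\Ext^1(V,V\sh{1})\to\Ext^1(V,V\sh{2})$.
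\end{Lem}

\begin{proof}
Put $\mathcal E_k=\Ext^1(V,V\sh{k})$. We first show that $\mathcal E_k=0$ for $|k|\gg0$. Let $V$ be generated by elements of weight at most $n$, where $n\geq1$. Let
$$0\to V\sh{k}\to M\to V\to0$$
be exact, with $k\leq-n$, and let $v\in M_0$ lift $\vac$. For a generator $a$ and $j\geq0$, the vector $a_{(j)}v$ lies in $V\sh{k}$ and has degree less than $n$. So it is zero, and the sequence splits by Lemma~\ref{lem:vac}. Taking contragredients and shifting gives $\mathcal E_k\cong\mathcal E_{-k}$, which proves the claim.

Next we let $\mathfrak{sl}_2$ act on $\bigoplus_k\mathcal E_k$. Put $L_{-1}=T$, $L_0=H$ and $D_i(z)=e^{-zT}L_ie^{zT}$ for $i=-1,0,1$. Then $[L_i,Y(a,z)]=Y(D_i(z)a,z)$, and each $D_i$ satisfies \eqref{eq:der}. The formula
$$(L_i\cdot\phi)(a,z)=[L_i,\phi(a,z)]-\phi(D_i(z)a,z)$$
defines an action of $\mathfrak{sl}_2$ on families of fields.

This action preserves cocycles. To see this, take the commutator of \eqref{eq:p1} and \eqref{eq:p2} with $L_i$. Subtract the same identities for the pairs $(D_i(z)a,b)$ and $(a,D_i(w)b)$, and use \eqref{eq:der}. The action also preserves coboundaries, since $L_i\cdot[S,Y]=[[L_i,S],Y]$.

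A cocycle satisfies $\phi(Ta,z)=\partial_z\phi(a,z)$. Hence $L_{-1}\cdot\phi=-\phi'$, and $L_0$ acts on $\mathcal E_k$ as $k$. So $\bigoplus_k\mathcal E_k$ is a weight module with finitely many weights. It is therefore a sum of finite-dimensional irreducible modules. In each of these, $L_{-1}$ maps the $L_0$-eigenspace of eigenvalue $1$ onto that of eigenvalue $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that \ref{A} holds. For $M\in\cO$, the operator $\omega_{(1)}-\deg$ commutes with all modes. It defines a natural endomorphism of the identity functor of $\cO$, which acts on $V\sh{k}$ as the scalar $k$. A natural endomorphism acts on a Yoneda Ext group in the same way through either argument. So $k$ annihilates $\Ext^i(V,V\sh{k})$, which proves \ref{B}.

Clearly \ref{B} implies \ref{C}, and \ref{C} implies \ref{D}.

Now assume either \ref{C}, or \ref{D} together with $V\cong V^\vee$. By Proposition~\ref{pro:real}, $\kappa_E$ is realized. The hypotheses of Criterion~\ref{crit}(i) hold, trivially in the first case and by Lemma~\ref{lem:sl2} in the second. So $T=\omega_{(0)}$ for some $\omega\in V_2$. Lemma~\ref{lem:vir}(ii) gives \ref{A}, with a conformal vector whose mode $\tilde\omega_{(2)}$ is $L_1$. \qed

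\begin{Co}\label{co:noether}
Let $V$ be as in Theorem~\ref{thm:main}. Suppose that every $M\in\cO$ carries a degree-preserving operator $h_M$ with
$$[h_M,a_{(n)}]=(\Delta_a-n-1)\,a_{(n)}.$$
Suppose also that these operators commute with homomorphisms and satisfy $h_{M\sh{k}}=h_M$. Then $V$ is conformal.
\end{Co}

\begin{proof}
The natural endomorphism $h_M-\deg$ acts on $V$ as a scalar $\mu$, and on $V\sh{k}$ as $\mu+k$. As above, this implies \ref{B}.
\end{proof}

The last two conditions on $h_M$ are automatic if it is given by one locally finite sum of products of modes, the same for all $M$.

\section{Examples}\label{sec:examples}

\subsection{A lisse algebra without a conformal vector}
Let $\mathcal F$ be the vertex superalgebra freely generated by an odd field $\theta$ of weight $\frac32$, with
$$[\theta_{(m)},\theta_{(n)}]_+=\binom m2\delta_{m+n,1}.$$
It is the exterior algebra on $e_k=\theta_{(-k)}$, $k\geq1$. The mode $\theta_{(k+1)}$ acts as $\binom{k+1}2\partial/\partial e_k$, while $\theta_{(0)}$ and $\theta_{(1)}$ act as zero. A M\"obius structure is given by $L_1\vac=0$ and $[L_1,\theta_{(n)}]=(1-n)\theta_{(n+1)}$. Let $V$ be the even part of $\mathcal F$.

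\begin{Pro}
The vertex algebra $V$ is simple, self-dual and lisse, and it is not conformal. In particular $\Ext^2(V,V\sh{1})\neq0$.
\end{Pro}

\begin{proof}
By associativity \cite[Proposition 4.5.7]{LL}, a submodule of $V$ is stable under all products $\theta_{(m)}\theta_{(n)}$. These act irreducibly on $V$, so $V$ is simple. The lowest nonzero weight of $V$ is $4$. Hence $V_1=V_2=0$, so $V$ is self-dual and not conformal.

The vectors $e_ie_j$ strongly generate $V$. Let $b_k$ be the class of $e_1e_k$ in $R_V$. Since $T(e_ie_j)=i\,e_{i+1}e_j+j\,e_ie_{j+1}$, the class of $e_ie_j$ is
$$(-1)^{i-1}\binom{i+j-2}{i-1}\,b_{i+j-1}.$$
The product $(e_1e_j)_{(-1)}(e_1e_k)$ has no quartic term, because $e_1^2=0$. So $R_V$ is spanned by $1$ and the $b_k$.

The field of $T(e_1e_2)$ is ${:}\theta\,\partial^2\theta{:}$, and taking its constant term gives
$$(e_1e_2)_{(-2)}=2e_1e_3-\sum_{j\geq1}j(j+1)(j+3)\,e_{j+5}\,\frac{\partial}{\partial e_j}.$$
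For $k\geq2$, this operator sends $e_1e_k$ to $-8e_6e_k-k(k+1)(k+3)\,e_1e_{k+5}$. Taking classes in $R_V$, we get
$$k(k+1)(k+3)\Big(\frac{(k+2)(k+4)}{15}-1\Big)\,b_{k+5}=0 .$$
So $b_j=0$ for $j\geq7$, and $V$ is lisse. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The critical level}
Let $\mathfrak g$ be a simple Lie algebra, and let $L$ be the simple graded quotient of the affine vertex algebra $V^{-h^\vee}(\mathfrak g)$. It is the quotient by the radical of the invariant bilinear form, so it is M\"obius and self-dual.

The elements of positive weight in the Feigin--Frenkel centre \cite{FF} vanish in $L$. Their symbols include the invariant polynomials of positive degree on $\mathfrak g$. So $\operatorname{Spec}R_L$ is supported on the nilpotent cone, and $L$ is quasi-lisse.

A conformal vector of $L$ would be $\mathfrak g$-invariant, by skew-symmetry. It would then be a multiple of the Segal--Sugawara vector, which is central and hence zero in $L$. So $L$ is not conformal, and Theorem~\ref{thm:main} gives $\Ext^2(L,L\sh{1})\neq0$ in the category of $L$-modules.

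\end{document}
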